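# Subgraph polytopes of large treewidth have large extension complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finding a heaviest copy of a pattern graph $H$ in a complete $n$-node graph means optimizing a linear function over the convex hull of all copies of $H$. If $H$ has treewidth $k$, this polytope has an extended formulation with $O_H(n^{k+1}\log n)$ inequalities. Can a pattern of large treewidth ever do much better? This is the polyhedral counterpart of Grohe's embedding conjecture.

We show that it cannot. For *every* pattern, the extension complexity is $n^{\Omega(k/\sqrt{\log k})}$. It is $n^{\Theta(k)}$ if the pattern has bounded degree or excludes a fixed minor. Hence a class of patterns has formulations of size $f(H)\cdot n^{O(1)}$ exactly when its treewidth is bounded.

## 1 Introduction

Many problems in combinatorial optimization ask for the best copy of a given graph inside an edge-weighted complete graph. For a *pattern* $H=(V,E)$ with $v$ nodes, none of them isolated, the associated *subgraph polytope* is

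$$P_H(n)=\operatorname{conv}\{\chi^{E(H')} : H'\subseteq K_n \text{ is isomorphic to } H\}.$$

We are interested in its *extension complexity* $\operatorname{xc}(P_H(n))$, the least number of inequalities in a linear program whose feasible region projects onto it.

When the pattern spans all $n$ nodes, this family includes the traveling salesman polytope and the perfect matching polytope. Yannakakis [Yan91] asked whether these two have small formulations. Fiorini, Massar, Pokutta, Tiwary and de Wolf [FMP+15] ruled this out for the first, and Rothvoss [Rot17] did so for the second.

For a fixed pattern there are at most $n^v$ copies, so the size is polynomial and the issue is the exponent. It can be far below $v$. Kaibel, Pashkovich and Theis [KPT12] used hashing to obtain formulations of polynomial size even for matchings and cycles with $\log n$ edges. More generally, color coding [AYZ95] and the linear program of a tree decomposition (see [KK15]) together give exponent $k+1$ for patterns of treewidth $k$.

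For algorithms, Grohe [Gro07] conjectured that treewidth is the only source of such savings: finding a pattern from a class of unbounded treewidth should never be fixed-parameter tractable. Much is known about the *colorful* version, in which every node of $H$ has to be mapped into its own prescribed class of host nodes. Marx [Mar10] excluded the exponent $o(k/\log k)$ under the Exponential Time Hypothesis. Li, Razborov and Rossman [LRR17] proved a corresponding bound for bounded-depth circuits. Komarath, Pandey and Rahul [KPR23] showed that $k+1$ is the exact exponent for monotone arithmetic circuits.

Removing the colors is the hard step. It is automatic when $H$ is a core, but a bipartite pattern can fold onto a single edge. Complete bipartite graphs [Lin18] and grids and walls [CGL17] each required a separate hardness proof.

The known lower bounds for linear programs run into the same difficulty. Gajarský, Hliněný and Tiwary [GHT18] initiated the study of fixed-parameter size formulations and showed that independent sets of a given size do not have them. Aboulker et al. [AFH+19] related treewidth to the extension complexity of correlation polytopes. There are also strong bounds for constraint satisfaction problems [CLRS16, KMR17], recently including exponential bounds for semidefinite programs [KL26]. In the last two settings every variable has its own coordinates, so the colors are built in. To our knowledge, no lower bound on $\operatorname{xc}(P_H(n))$ was known whose exponent grows with the treewidth of an arbitrary pattern.

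### 1.1 Our contribution

We determine the exponent for every pattern, up to a factor $O(\sqrt{\log k})$. Logarithms are binary.

**Theorem 1.** *There is an absolute constant $\gamma>0$ with the following property. Let $H$ be a pattern of treewidth $k\ge 2$ and maximum degree $\Delta$, and put $s=k/\min\{\Delta,\sqrt{\log k}\}$. Then*

$$\Omega_H(n^{\gamma s})\;\le\;\operatorname{xc}(P_H(n))\;\le\;O_H(n^{k+1}\log n).$$

The lower bound is unconditional and assumes neither symmetry nor bounded coefficients. It settles the polyhedral form of Grohe's question.

**Corollary 2.** *A class of patterns satisfies $\operatorname{xc}(P_H(n))\le f(H)\cdot n^{O(1)}$ for some function $f$ if and only if it has bounded treewidth. For patterns of bounded degree, and for patterns excluding a fixed minor, $\operatorname{xc}(P_H(n))=n^{\Theta(k)}$ as $n\to\infty$.*

The argument also tolerates an error. Call a polytope $Q\supseteq P_H(n)$ a *$(1+\delta)$-relaxation* if, for every nonnegative objective, the maximum over $Q$ is at most $1+\delta$ times the maximum over $P_H(n)$.

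**Corollary 3.** *The lower bound of Theorem 1 holds for every $(1+\gamma s/v)$-relaxation of $P_H(n)$. For $H=K_{r,r}$ with $r\ge2$, every $(1+\frac1{256})$-relaxation has extension complexity $\Omega_H(n^{r/512})$.*

These are statements about linear programs. They do not decide the algorithmic conjecture.

## 2 Our approach

We use the hyperplane separation bound, which is due to Fiorini and appears in [Rot17]. A *rectangle* is the 0/1 indicator matrix of a product of a set of rows and a set of columns. It may be empty.

**Lemma 4.** *Let $M$ be a matrix in which every nonzero row lists the slacks of an inequality valid for a polytope $Q$, at a common list of points of $Q$. Then every real matrix $W$ satisfies*

$$\langle W,M\rangle\le(\operatorname{xc}(Q)+1)\cdot\|M\|_\infty\cdot\max_{R\text{ rectangle}}\langle W,R\rangle .$$

*Proof.* By Yannakakis' theorem, $M$ is a sum of at most $\operatorname{xc}(Q)+1$ nonnegative rank-one matrices ([Yan91]; see [GJW18, Fact 2] for this form). Each summand can be written as $\|M\|_\infty\,ab^{T}$, with all entries of $a$ and $b$ in $[0,1]$. The matrix $ab^T$ is the expectation of the random rectangle that picks rows and columns independently with these probabilities. ∎

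So we need a hard family of valid inequalities. Put $N=\lfloor n/v\rfloor$ and fix disjoint classes $C_u\subseteq[n]$ of size $N$, one for each $u\in V$. The *block* of an edge $e=uu'$ consists of all pairs with one node in $C_u$ and one in $C_{u'}$. A *colorful copy* is a tuple $x\in\prod_u C_u$, and $x_e$ denotes the pair that it uses in the block of $e$.

The obvious plan is to isolate the colorful copies as a face. Weights that depend only on the block cannot do this for bipartite $H$. A copy may lie inside a single block, and on average such copies use each block exactly as often as a colorful copy does.

We therefore leave all copies in place. There are $O(N^v)$ copies in total and $N^v$ colorful ones. For a *random* objective, the union bound controls all copies almost as well as it controls the colorful ones. The task is to design a random objective for which a small linear program cannot certify this bound. The design uses the following structure, where $\partial X$ is the set of edges of $H$ with exactly one end in $X$.

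**Definition 1.** Let $0<\rho\le1$. A set $T\subseteq V$ with $|T|\ge2$ is *$\rho$-expanding* if there are capacities $c\in\mathbb R^E_{\ge0}$ such that $c(\partial\{u\})\le1$ for all $u\in V$, and

$$c(\partial X)\ge\rho\,|X\cap T|\qquad\text{for all }X\subseteq V\text{ with }|X\cap T|\le|T|/2 .$$

**Theorem 5.** *Suppose that $H$ has a $\rho$-expanding set $T$ of size $t$, and let $\delta=\rho t/(128v)$. Then every $(1+\delta)$-relaxation $Q$ of $P_H(n)$ has $\operatorname{xc}(Q)=\Omega_H(n^{\rho t/512})$.*

Section 4 derives the results of the introduction from this theorem. Until then we fix $H$, $T$, $c$ and $Q$, and we call the nodes of $T$ *terminals*. Hidden constants may depend on $H$, $T$, $\rho$ and $c$, and $N$ is assumed to be large.

Since $Q$ contains $N$ node-disjoint copies, we have $\operatorname{xc}(Q)\ge\dim Q\ge N-1$. This proves the theorem for $t<32$. From now on let $t\ge32$, and set

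$$\varepsilon=\rho/16,\qquad d=\lfloor t/32\rfloor,\qquad q=N^{2\varepsilon}.$$

**The exponents.** Choose an incident edge $e(u)$ for every $u\in V$. Give each terminal a budget of $1-\varepsilon$ and every other node a budget of $1$. Node $u$ pays $c_e/2$ to each incident edge $e$, and pays the rest of its budget to $e(u)$. Let $\beta_e$ be the total received by $e$. This is a variant of the threshold weightings of [LRR17].

We have $\beta(E)=v-\varepsilon t$. Write $E[X]$ for the edges inside $X$. Each edge of $\partial X$ receives at least $c_e/2$ from its end in $X$, so

$$h(X):=|X|-\beta(E[X])\;\ge\;\tfrac12c(\partial X)+\varepsilon|X\cap T|\;\ge\;0. \tag{1}$$

It follows that

$$h(X)\ge8\varepsilon|U|\qquad\text{whenever }U\subseteq X\cap T\text{ and }|U|\le2d. \tag{2}$$

Indeed, if $|X\cap T|\le t/2$, the first term of the lower bound in (1) is at least $\rho|U|/2=8\varepsilon|U|$. Otherwise the second term is at least $\varepsilon t/2\ge16\varepsilon d$.

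**The objective.** We place two kinds of tokens on pairs, all independently.

* For $e\in E$, every pair in the block of $e$ gets a *mark* of value $\beta_e$ with probability $N^{-\beta_e}$. Let $G$ be the graph of marked pairs.
* A *slot* is a pair $(i,p)$, where $i\in T$ and $p$ lies in the block of $e(i)$. With probability $1/q$, the slot puts a *bonus* of value $2\varepsilon$ on $p$. Let $B$ be the set of slots, and let $z\in\{0,1\}^B$ record the bonuses.

The weight of a pair is the total value of its tokens. Call $(G,z)$ *tame* if every copy of $H$ in $K_n$, colorful or not, has weight at most $v+\varepsilon t/4$.

**Lemma 6.** $\Pr[(G,z)\text{ is not tame}]=O(N^{-\varepsilon t/4})$.

*Proof.* A pair can carry at most one mark and two bonuses, so a fixed copy has at most $3|E|$ potential tokens. A set of potential tokens of total value $a$ is present with probability exactly $N^{-a}$. Hence the copy has weight above $v+\varepsilon t/4$ with probability at most $2^{3|E|}N^{-v-\varepsilon t/4}$. Sum over the at most $n^v=O(N^v)$ copies. ∎

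**The slack matrix.** A colorful copy $x$ is *marked* if all its pairs lie in $G$. Let $Z$ be the number of marked copies. For $U\subseteq T$, let $Z_U$ be the largest number of marked copies that share the same tuple $x_U=(x_i)_{i\in U}$. Section 3.1 proves the following estimates.

**Lemma 7.** *We have $\mathbb E Z=N^{\varepsilon t}$ and $\mathbb E Z^2=O(N^{2\varepsilon t})$. If $U\subseteq T$ and $1\le|U|\le2d$, then $\mathbb E Z_U=O(N^{\varepsilon t-7\varepsilon|U|})$.*

A colorful copy $x$ uses one slot $b_i(x)=(i,x_{e(i)})$ for each terminal $i$. Let $Y(z,x)=\sum_{i\in T}z_{b_i(x)}$ be the number of bonuses that it collects. If $x$ is marked, its weight is $v-\varepsilon t+2\varepsilon Y(z,x)$.

For tame $(G,z)$, the objective is bounded on $Q$ by

$$(1+\delta)(v+\varepsilon t/4)\le v+\varepsilon t/2 .$$

A marked copy has slack $2\varepsilon(\frac34t-Y(z,x))$ in this inequality. For each fixed $G$, Lemma 4 therefore applies to

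$$M(z,x)=\begin{cases}\frac34t-Y(z,x)&\text{if }(G,z)\text{ is tame,}\\ 0&\text{otherwise.}\end{cases}$$

The rows are indexed by all $z\in\{0,1\}^B$ and the columns by the marked copies. Note that $\|M\|_\infty\le t$. We absorb the probability of $z$ into the inner product and write $\langle W,M\rangle=\sum_x\mathbb E_z[W(z,x)M(z,x)]$.

**The separating hyperplane.** Suppose that we plant bonuses on the slots of $x$ for a set $S$ of terminals. The expression $\frac34t-Y$ falls linearly with $|S|$, and for $S=T$ it is negative. We will see that the mass of a rectangle cannot behave like this. For nearly every $x$ it depends, up to a small error, on only $d$ terminals, so it extrapolates to a nonnegative value.

To extrapolate, define for $\varphi:2^T\to\mathbb R$

$$L(\varphi)=\sum_{A\subseteq T,\ |A|\le d}\ \sum_{S\subseteq A}(-1)^{|A\setminus S|}\varphi(S)=:\sum_{|S|\le d}\lambda_S\,\varphi(S).$$

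Suppose that $\varphi(S)$ depends only on $S\cap U$, where $|U|\le d$. Then the inner sum vanishes unless $A\subseteq U$, and Möbius inversion gives

$$L(\varphi)=\varphi(U)=\varphi(T). \tag{3}$$

Put $\eta=2^{-t}/8$ and choose

$$W(z,x)=-\sum_{|S|\le d}(\lambda_S+\eta)\,q^{|S|}\prod_{i\in S}z_{b_i(x)} .$$

For any function $g$ of $z$, write $g_x(S)=\mathbb E_z[\,g\mid z_{b_i(x)}=1\text{ for all }i\in S\,]$. Then

$$\mathbb E_z[W(z,x)g(z)]=-L(g_x)-\eta\sum_{|S|\le d}g_x(S). \tag{4}$$

**Lemma 8.** $\mathbb E_G\langle W,M\rangle\ge\frac t{16}N^{\varepsilon t}$.

*Proof.* Fix $x$ and take $g(z)=\frac34t-Y(z,x)$. Then $g_x(S)=\frac34t-|S|-(t-|S|)/q$. This is a sum of functions that each depend on at most one terminal. As $d\ge1$, equation (3) gives $L(g_x)=g_x(T)=-t/4$. Also $g_x\le t$, so (4) is at least $t/4-\eta2^tt=t/8$.

The column $M(\cdot,x)$ differs from $g$ only on rows that are not tame, and $|Wg|=O(q^d)$ everywhere. Hence

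$$\mathbb E_G\langle W,M\rangle\ge\tfrac t8\,\mathbb EZ-O(q^d)\cdot\mathbb E\big[Z\cdot\mathbf 1_{\text{not tame}}\big].$$

By Cauchy–Schwarz and Lemmas 6 and 7, the last expectation is $O(N^{\varepsilon t-\varepsilon t/8})$. Since $q^d\le N^{\varepsilon t/16}$, the subtracted term is $o(N^{\varepsilon t})$. ∎

The remaining ingredient is the subject of the next section.

**Lemma 9.** $\mathbb E_G\big[\max_R\langle W,R\rangle\big]=O(N^{\varepsilon t-\varepsilon t/32})$.

Given this lemma, apply Lemma 4 for each $G$ and take expectations. We get

$$\tfrac t{16}N^{\varepsilon t}\le(\operatorname{xc}(Q)+1)\cdot t\cdot O(N^{\varepsilon t-\varepsilon t/32}).$$

Since $\varepsilon t/32=\rho t/512$, Theorem 5 follows.

## 3 The weight of a rectangle

In this section we prove Lemmas 7 and 9. As in [Rot17], we split the weight of a rectangle into a good part, on which the rectangle behaves pseudo-randomly, and a bad part of small mass. Approximating nonnegative factors by functions of few coordinates is the method of Chan, Lee, Raghavendra and Steurer [CLRS16], developed further in [GLM+16, KMR17]. Fawzi [Faw21] combined random objectives with hypercontractivity in a different setting. Here we need the approximation to have small *relative* error, because the planted bonuses are rare.

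### 3.1 Counting marked copies

*Proof of Lemma 7.* By linearity, $\mathbb EZ=N^{v-\beta(E)}=N^{\varepsilon t}$.

For $U\subseteq T$ and $y\in\prod_{i\in U}C_i$, let $Z_{U,y}$ count the marked copies with $x_U=y$. Put $h^*(U)=\min_{X\supseteq U}h(X)$. We claim that for every integer $m\ge1$,

$$\mathbb E\,Z_{U,y}^m\le\big((2m)^v\,N^{\varepsilon t-h^*(U)}\big)^m. \tag{5}$$

Expand the left side as a sum over sequences $x^1,\dots,x^m$ of colorful copies that agree with $y$. Fix $x^1,\dots,x^{j-1}$ and condition on their being marked. For a candidate $x^j$, let $X$ consist of $U$ and all nodes $u$ with $x^j_u\in\{x^1_u,\dots,x^{j-1}_u\}$. At most $m^vN^{v-|X|}$ candidates have a given $X$.

If $e\notin E[X]$, then the pair $x^j_e$ belongs to none of the earlier copies. So $x^j$ is marked with conditional probability at most $N^{-\beta(E)+\beta(E[X])}$. The candidates with this $X$ therefore contribute at most $m^vN^{\varepsilon t-h(X)}$. Summing over $X$ and inducting on $j$ proves (5).

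For $U=\emptyset$ and $m=2$, inequalities (1) and (5) give the bound on $\mathbb EZ^2$. For $1\le|U|\le2d$, take $m=\lceil t/\varepsilon\rceil$. By (2) and (5),

$$\mathbb EZ_U\le\Big(\sum_y\mathbb EZ_{U,y}^m\Big)^{1/m}=O\big(N^{|U|/m}\,N^{\varepsilon t-8\varepsilon|U|}\big).$$

Finally, $|U|/m\le\varepsilon|U|$. ∎

### 3.2 Large sets of rows are pseudo-random

Fix a set of rows $\mathcal A\subseteq\{0,1\}^B$. For a set of slots $K\subseteq B$, define

$$a(K)=\Pr[\,z\in\mathcal A\mid z_b=1\text{ for all }b\in K\,].$$

We want to show that planting further bonuses rarely changes this probability.

Let $f_K$ be the indicator function of $\mathcal A$ with the coordinates in $K$ set to $1$. Put $\psi_b=(qz_b-1)/\sqrt{q-1}$. The products $\psi_J=\prod_{b\in J}\psi_b$ are orthonormal, and we write $\widehat f_K(J)=\mathbb E[f_K\psi_J]$. Since $qz_b=1+\sqrt{q-1}\,\psi_b$, every $J\subseteq B\setminus K$ satisfies

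$$a(K\cup J)=a(K)+\sum_{\emptyset\ne J'\subseteq J}(q-1)^{|J'|/2}\,\widehat f_K(J'). \tag{6}$$

Let $\Lambda=\sum_S|\lambda_S|$ and $\theta=\eta/\Lambda$. Both depend only on $t$.

**Definition 2.** A nonempty set $J\subseteq B\setminus K$ is *heavy over $K$* if

$$a(K)\ge N^{-2t}\qquad\text{and}\qquad q^{|J|/2}\,|\widehat f_K(J)|>\theta\,2^{-t}\,a(K).$$

**Lemma 10.** *For every $K$ and $1\le\ell\le d$, at most $q^{3\ell}$ sets of size $\ell$ are heavy over $K$.*

*Proof.* We may assume $a(K)\ge N^{-2t}$. We use hypercontractivity for independent bits that equal $1$ with probability $1/q\le\frac12$. It states that every polynomial $g$ of degree at most $\ell$ satisfies $\|g\|_p\le(pq)^{\ell/2}\|g\|_2$ for all $p>2$ [O'D14, Theorem 10.21].

Take $g=\sum_{|J|=\ell}\widehat f_K(J)\psi_J$ and $p=\log N$. The function $f_K$ is 0/1-valued with mean $a(K)$, so Hölder's inequality gives

$$\|g\|_2^2=\mathbb E[f_Kg]\le a(K)^{1-1/p}\,(pq)^{\ell/2}\,\|g\|_2 .$$

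As $a(K)^{-1/p}\le2^{2t}$, we obtain

$$\sum_{|J|=\ell}\widehat f_K(J)^2\le2^{4t}(q\log N)^\ell\,a(K)^2 .$$

Each heavy set contributes more than $\theta^22^{-2t}q^{-\ell}a(K)^2$ to this sum. So there are at most $\theta^{-2}2^{6t}(q^2\log N)^\ell$ of them. For large $N$ this is at most $q^{3\ell}$. ∎

The required size of $N$ does not depend on $\mathcal A$ or $K$.

### 3.3 Good and bad copies

For $S\subseteq T$, write $b_S(x)=\{b_i(x):i\in S\}$. Given a colorful copy $x$, we collect the terminals to which $\mathcal A$ is sensitive.

Start with $U=\emptyset$. While $|U|\le d$, look for sets $I\subseteq U$ and $I'\subseteq T\setminus U$ with $1\le|I'|\le d$ such that $b_{I'}(x)$ is heavy over $b_I(x)$. If there are such sets, pick one choice and add $I'$ to $U$. Otherwise stop.

**Definition 3.** The copy $x$ is *good* if the procedure ends with $|U|\le d$. Otherwise it is *bad*, and then $d<|U|\le2d$.

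Put $\varphi_x(S)=a(b_S(x))$. By (4), the contribution of column $x$ to a rectangle with row set $\mathcal A$ is

$$\operatorname{val}(x)=-L(\varphi_x)-\eta\sum_{|S|\le d}\varphi_x(S).$$

### 3.4 The good copies

**Lemma 11.** *If $x$ is good, then $\operatorname{val}(x)\le\Lambda N^{-t}$.*

*Proof.* Let $U$ be the final set of the procedure. We first show that

$$|\varphi_x(S)-\varphi_x(S\cap U)|\le\theta\,\varphi_x(S\cap U)+N^{-t}\qquad\text{for all }|S|\le d. \tag{7}$$

Put $K=b_{S\cap U}(x)$ and $J=b_{S\setminus U}(x)$. If $a(K)<N^{-2t}$, then $a(K\cup J)\le q^d\,a(K)\le N^{-t}$, and (7) holds.

Now let $a(K)\ge N^{-2t}$. Since the procedure stopped, no nonempty subset of $J$ is heavy over $K$. The sum in (6) then has at most $2^t$ terms, each of absolute value at most $\theta2^{-t}a(K)$. This gives (7) again.

By (3), the function $S\mapsto\varphi_x(S\cap U)$ has $L$-value $\varphi_x(U)\ge0$. Together with (7), this yields

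$$L(\varphi_x)\ge-\sum_{|S|\le d}|\lambda_S|\big(\theta\,\varphi_x(S\cap U)+N^{-t}\big)\ge-\Lambda\theta\sum_{|S|\le d}\varphi_x(S)-\Lambda N^{-t}.$$

Since $\Lambda\theta=\eta$, the claim follows. ∎

### 3.5 The bad copies

For a bad copy we use only $0\le\varphi_x\le1$, which gives $\operatorname{val}(x)\le\Lambda$. It remains to count these copies.

**Lemma 12.** *For every $G$ and every $\mathcal A$, the number of bad marked copies is at most*

$$O(1)\cdot\sum_{U\subseteq T,\ d<|U|\le2d}q^{3|U|}\,Z_U .$$

*Proof.* A run of the procedure is described by its sequence of choices $(I_1,I_1'),(I_2,I_2'),\dots$ of subsets of $T$. The number of such sequences depends only on $t$. Fix one, and let $U$ be its final set.

Consider the copies that produce this sequence. Once the slots for $I_1',\dots,I_{j-1}'$ are known, so is $b_{I_j}(x)$. By Lemma 10, there are then at most $q^{3|I_j'|}$ possibilities for $b_{I_j'}(x)$. The sets $I'_j$ partition $U$, so there are at most $q^{3|U|}$ possibilities for $b_U(x)$.

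The slot $b_i(x)$ determines $x_i$, because $i$ is an end of $e(i)$. Hence each possibility is shared by at most $Z_U$ marked copies. ∎

*Proof of Lemma 9.* By Lemmas 11 and 12, every rectangle satisfies

$$\langle W,R\rangle\le\Lambda N^{-t}Z+O(1)\cdot\sum_{d<|U|\le2d}N^{6\varepsilon|U|}\,Z_U .$$

The right side depends on $G$ but not on $R$. By Lemma 7, its expectation is

$$O\big(N^{\varepsilon t-t}+N^{\varepsilon t-\varepsilon(d+1)}\big).$$

Since $d+1>t/32$, the lemma follows. ∎

This completes the proof of Theorem 5.

## 4 From treewidth to expansion

A set $T\subseteq V$ is *well-linked* if any two disjoint subsets of $T$ of the same size $j$ are joined by $j$ node-disjoint paths. We need two published facts.

* **(F1)** A graph of treewidth $k$ has a well-linked set of size at least $k/4$ [Ree97, HW17].
* **(F2)** For every $\ell_1$-pseudometric $D$ on a set $T$ of $t\ge2$ points, there is a function $f:T\to\mathbb R$ with $|f(i)-f(j)|\le D(i,j)$ for all $i,j$, and
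$$\sum_{\{i,j\}}|f(i)-f(j)|\ge\frac{\gamma_0}{\sqrt{\log t}}\sum_{\{i,j\}}D(i,j).$$
Here $\gamma_0>0$ is an absolute constant. This is the average distortion form of the theorem of Arora, Rao and Vazirani [ARV09]; see [Rab08, FHL08].

The second half of the next proof is the rounding argument of Feige, Hajiaghayi and Lee [FHL08].

**Lemma 13.** *A well-linked set $T$ of size $t\ge2$ is $\rho$-expanding with $\rho=1/\Delta$, and also with $\rho=\Omega(1/\sqrt{\log t})$.*

*Proof.* If $|X\cap T|\le t/2$, then well-linkedness gives $|\partial X|\ge|X\cap T|$. So the capacities $c_e=1/\Delta$ prove the first claim.

For the second claim, let $\rho^*$ be the largest value of $\min_X c(\partial X)/|X\cap T|$ over all $c\ge0$ with $c(\partial\{u\})\le1$ for every $u$. Here $X$ ranges over the sets with $1\le|X\cap T|\le t/2$. By the minimax theorem, there is a probability distribution $\pi$ on these sets such that

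$$\rho^*=\max_c\sum_{uu'\in E}c_{uu'}D(u,u'),\qquad\text{where}\qquad D(u,u')=\sum_X\pi_X\,\frac{|\mathbf 1_X(u)-\mathbf 1_X(u')|}{|X\cap T|}.$$

This $D$ is an $\ell_1$-pseudometric on $V$, and

$$\sum_{\{i,j\}\subseteq T}D(i,j)=\sum_X\pi_X\,(t-|X\cap T|)\ge t/2 .$$

By LP duality there is $y\in\mathbb R^V_{\ge0}$ with $\sum_uy_u=\rho^*$ and $y_u+y_{u'}\ge D(u,u')$ for every edge $uu'$.

Take $f$ from (F2) and extend it to $V$ by $f(u)=\min_{i\in T}(f(i)+D(i,u))$. The extension is still 1-Lipschitz. For $\xi\in\mathbb R$, let $t^-_\xi$ and $t^+_\xi$ count the terminals with $f<\xi$ and with $f>\xi$, respectively. Put $X_\xi=\{u:|f(u)-\xi|\le y_u\}$.

If an edge $uu'$ has $f(u)\le\xi\le f(u')$, then one of its ends lies in $X_\xi$. So $X_\xi$ meets every path between the two groups of terminals. Well-linkedness gives $|X_\xi|\ge\min\{t^-_\xi,t^+_\xi\}\ge t^-_\xi t^+_\xi/t$. Integrating over $\xi$,

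$$2\rho^*=\int|X_\xi|\,d\xi\ge\frac1t\sum_{\{i,j\}\subseteq T}|f(i)-f(j)|\ge\frac{\gamma_0}{2\sqrt{\log t}}.\qquad∎$$

*Proof of Theorem 1 and Corollary 3.* For $k<8$, the lower bounds follow from $\operatorname{xc}(Q)\ge N-1$, provided that $\gamma$ is small. For $k\ge8$, (F1) gives a well-linked set of size $t=\lceil k/4\rceil$. By Lemma 13 it is $\rho$-expanding with $\rho t=\Omega(s)$, and Theorem 5 applies.

For $K_{r,r}$, let $T$ be one side and put $c_e=1/r$. A set with $i\le r/2$ terminals and $j$ other nodes cuts $i(r-j)+j(r-i)\ge ir$ edges. So Theorem 5 applies with $\rho=1$, $t=r$ and $v=2r$.

We include the standard upper bound for completeness. Take a tree decomposition of $H$ with at most $v$ bags, each of size at most $k+1$. A coloring $[n]\to V$ defines classes $C_u$. For each bag, introduce a probability distribution on the placements of its nodes in their classes. Require adjacent bags to have equal marginals on their common nodes. Such distributions glue along the tree, so this program projects onto the convex hull of the colorful copies. It has at most $vn^{k+1}$ inequalities.

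A random coloring makes a given copy colorful with probability at least $v^{-v}$. Hence there is a family of $O_H(\log n)$ colorings in which every copy is colorful at least once. Balas' formulation for a union of polytopes [Bal98] now gives size $O_H(n^{k+1}\log n)$. ∎

*Proof of Corollary 2.* The dichotomy and the statement for bounded degree follow from Theorem 1. If $H$ excludes a fixed minor, it has a square grid minor of side $\Omega(k)$ [DH08]. It therefore contains a subgraph of maximum degree $3$ and treewidth $\Omega(k)$. By (F1) and Lemma 13, this subgraph has a $\frac13$-expanding set of size $\Omega(k)$ once $k$ is large enough. The set remains $\frac13$-expanding in $H$, with capacity zero on the other edges, so Theorem 5 applies. For bounded $k$, use $\operatorname{xc}(P_H(n))\ge N-1$. ∎

### 4.1 Open questions

For general patterns, a factor $O(\sqrt{\log k})$ separates the two exponents in Theorem 1. Removing it will probably require a different objective. For hypercubes, Rosenthal [Ros21] showed that the related average-case exponent of [LRR17] is smaller than the treewidth by a factor of this order. We do not know whether the true exponent is always $k+1$, or whether Corollary 2 holds for semidefinite formulations.
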